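\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\BC{\mathbb C}
\def\BP{\mathbb P}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\Rt{R_{\otimes}}
\def\ev{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\HF}{HF}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Singularities and ranks of symmetric tensors]{Sharp lower bounds for the ranks of symmetric tensors from singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landsberg and Teitler bounded the Waring rank of a polynomial from below by the rank of a catalecticant plus the dimension of one locus of multiple points of its hypersurface. We show that the contributions of different multiplicities add up, and that the resulting bound holds for tensor rank. It is sharp for every sequence of dimensions. For Waring rank we prove a stronger bound involving the linear spans of the loci. We use these bounds to determine, in every degree and number of variables, the least rank of a hypersurface that is not a cone and has a given multiplicity along a variety of given dimension.
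\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $\phi\in S^d\BC^n$ be a homogeneous polynomial of degree $d\geq 2$. Its \emph{rank} (or \emph{Waring rank}) $R(\phi)$ is the least length of an expression $\phi=\eta_1^d+\cdots+\eta_r^d$ with linear forms $\eta_i$. Its \emph{tensor rank} $\Rt(\phi)$ is the least number of decomposable tensors, symmetric or not, whose sum is the symmetric tensor of $\phi$. Thus $R(\phi)\geq\Rt(\phi)$, and the inequality can be strict \cite{Lo}. We call $\phi$ \emph{concise} if no linear change of coordinates expresses it in fewer than $n$ variables.

Let $\phi_{t,d-t}$ be the catalecticant map, whose rank is the dimension of the space of partial derivatives of $\phi$ of order $t$. Let $\Sigma_s\subset\BP^{n-1}$ be the set of points where the hypersurface $\{\phi=0\}$ has multiplicity greater than $s$, and put
\[
k_s=\dim\Sigma_s+1,
\]
with $k_s=0$ if $\Sigma_s$ is empty. For concise $\phi$ we have $k_s=0$ when $s\geq d-1$. Landsberg and Teitler \cite[Theorem 1.3]{LT} proved that concise polynomials satisfy
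\begin{equation}\label{ltbound}
R(\phi)\geq \rank\phi_{t,d-t}+k_t .
\end{equation}
They predicted that singularities would yield much stronger bounds, in which the degree plays a role. We prove the following.

\begin{theorem}\label{mainthm}
Let $\phi\in S^d\BC^n$ be concise and let $1\leq t\leq d-1$. Then
\[
R(\phi)\ \geq\ \Rt(\phi)\ \geq\ \rank\phi_{t,d-t}+\sum_{s\geq t}k_s+\sum_{s\geq d-t}k_s .
\]
\end{theorem}

The case $t=1$ reads
\begin{equation}\label{tone}
\Rt(\phi)\geq n+k_1+k_2+\cdots+k_{d-2}.
\end{equation}
Since the $k_s$ are nonincreasing, for $t\geq d/2$ the term $k_t$ in \eqref{ltbound} may be multiplied by $2t-d+2$. For example, $t=2$ gives $R(x_1x_2x_3x_4)\geq 8$ and $R(x^2yz)\geq 6$. These are the true values, and each needed its own argument in \cite[\S 11]{LT}.

Theorem \ref{mainthm} is sharp, whatever the dimensions of the loci are:

\begin{theorem}\label{sharpthm}
Let $d\geq 3$, let $k_1\geq\cdots\geq k_{d-2}\geq 0$ be integers, and let $n\geq\max(1,2k_1)$. There is a concise $\phi\in S^d\BC^n$ with these invariants for which both inequalities of Theorem \ref{mainthm} are equalities, for every $t$.
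\end{theorem}

To go further we use more than dimensions. Let $l_s$ be the largest dimension of a vector space spanned by (the cone over) an irreducible subvariety of $\Sigma_s$, with $l_s=0$ if $\Sigma_s$ is empty.

\begin{theorem}\label{spanthm}
Let $\phi\in S^d\BC^n$ be concise and let $1\leq t\leq d-1$. Then
\[
R(\phi)\ \geq\ \rank\phi_{t,d-t}+\sum_{s\geq t}\max(k_s,l_{s+1})+\sum_{s\geq d-t}\max(k_s,l_{s+1}) .
\]
\end{theorem}

For instance, one irreducible curve of points of multiplicity $m\geq2$, not contained in a hyperplane, forces $R(\phi)\geq (m-1)n+2$. The same curve contributes only $2$ to $k_t$ in \eqref{ltbound}.

With these bounds we determine exactly how much rank is forced by a locus of given dimension and multiplicity.

\begin{theorem}\label{exactthm}
Let $2\leq m\leq d-1$ and $1\leq k\leq n-1$. Consider the concise $\phi\in S^d\BC^n$ whose hypersurface has multiplicity at least $m$ along some variety of dimension $k-1$. If $m=d-1$ and $k=n-1\geq2$, there are none. In all other cases their least rank is as follows:
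\[
\begin{array}{|l|l|}
\hline
\text{range} & \min R\\
\hline
2k\leq n & n+(m-1)k\\
n\leq 2k\leq n+m-2,\ \text{ or }\ k=n-1 & (m+1)k\\
2k\geq n+m-2\ \text{ and }\ k\leq n-2 & n+(m-1)k+m-2\\
\hline
\end{array}
\]
\end{theorem}

The case $k=n-1$ concerns repeated factors. In \cite[\S 6]{LT} a concise polynomial with a repeated factor is shown to have rank at least $2n-1$. We obtain $3n-3$, and more generally:

\begin{corollary}\label{factorcor}
Let $\phi\in S^d\BC^n$ be concise and divisible by $q^m$, where $m\geq1$ and $0<\deg q<d$. Then
\[
R(\phi)\geq\Rt(\phi)\geq(m+1)(n-1).
\]
Equality occurs for all $n\geq2$ and $d\geq m+2$.
\end{corollary}

\begin{remark}
We prove Theorems \ref{spanthm} and \ref{exactthm} for Waring rank only. By \eqref{tone} and Corollary \ref{factorcor}, the table also gives the least tensor rank if $2k\leq n$, $k=n-1$ or $m=2$, and otherwise it gives it to within $m-2$. Bounds of a different nature, obtained from apolarity, are compared with ours in \S\ref{reviewsect}. They remain the stronger ones for large determinants and permanents.
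\end{remark}

\subsection{Overview}
Notation is fixed in \S\ref{geomsect}, and \S\ref{reviewsect} discusses earlier bounds and the methods we borrow. Theorem \ref{mainthm} is proved in \S\ref{mainsect}, one tensor factor at a time. In \S\ref{matrixsect} we collect facts about rank one matrices, which lead to Theorem \ref{spanthm} in \S\ref{spansect}. Repeated factors are the subject of \S\ref{factorsect}. In \S\ref{binarysect} we construct the extremal polynomials and prove Theorems \ref{sharpthm} and \ref{exactthm}.

\section{Geometric definitions}\label{geomsect}

Let $W=\BC^n$. We regard $\phi\in S^dW$ as a function on $W^*$ and write $\tilde\phi\in W^{\otimes d}$ for its symmetric tensor. For $Z\subset\BP W^*$, let $\hat Z\subset W^*$ be the affine cone and $\langle Z\rangle$ its linear span. Thus $k_s=\dim\hat\Sigma_s$.

The symmetric algebra $S^\bullet W^*$ acts on polynomials by differentiation. Let $\phi^\perp$ be the annihilator of $\phi$, and let
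\[
A=S^\bullet W^*/\phi^\perp,\qquad h_e=\dim A_e=\rank\phi_{e,d-e}=h_{d-e}.
\]
The dual of $A_e$ is the subspace of $S^eW$ spanned by the derivatives of $\phi$ of order $d-e$. By Euler's formula their common zero set is $\Sigma_{d-e}$. Hence
\begin{equation}\label{nilp}
[\alpha]\in\Sigma_{d-e}\quad\Longleftrightarrow\quad \alpha^e\in\phi^\perp .
\end{equation}
The polynomial $\phi$ is concise if and only if $\partial_\gamma\phi\neq0$ for all nonzero $\gamma\in W^*$, that is, $h_1=n$.

Vectors in $\BC^r$ are multiplied coordinatewise. For subspaces $C,C'\subset\BC^r$ we write $CC'$ for the span of the products of their elements.

\section{Review of known lower bounds}\label{reviewsect}

\subsection{Singularities}
Teitler \cite{Te} extended \eqref{ltbound} to multihomogeneous polynomials and to rank with respect to other varieties. There too the correction to the catalecticant bound is the dimension of a single locus. Seigal and Sukarto \cite{SS} worked out the relation between rank and singularities for cubic surfaces.

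\subsection{Apolarity and flattenings}
Ranestad and Schreyer \cite{RS} showed that $R(\phi)\geq\frac1\delta\dim A$ when $\phi^\perp$ is generated in degrees at most $\delta$. Derksen and Teitler \cite{DT} showed that $R(\phi)\geq\dim A/\alpha A$ for general $\alpha\in W^*$. Other quotients of $A$ are used in \cite{CCG} to find the ranks of monomials, and in \cite{CCCGW} to find, among others, the rank $(a+1)c$ of $x_0^a(x_1^b+\cdots+x_c^b)$ for $a+1\geq b\geq 2$. The latter polynomials attain the bound of Corollary \ref{factorcor}. See \cite{HJKKS} for recent applications of apolarity to tensor rank.

None of these bounds on $R(\phi)$ exceeds $\dim A$. Neither do the bounds from Young flattenings, since they are bounds on cactus rank \cite{Ga}, which is at most $\dim A$ \cite{BR}. The bound of Theorem \ref{mainthm} can exceed both $\dim A$ and \eqref{ltbound} by an arbitrarily large factor; see Remark \ref{comparerem}.

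\subsection{Substitution and Sylvester's inequality}
The substitution method removes terms from a tensor decomposition by restricting one factor to a subspace; see \cite{BCS,AFT}. Sylvester's inequality says that if the standard bilinear form on $\BC^r$ has rank $h$ on $C\times C'$, then
\begin{equation}\label{sylv}
r\geq\dim C+\dim C'-h .
\end{equation}
Wang and Seigal \cite{WS} applied it to the two sides of a flattening to bound tensor rank. We use both ideas in \S\ref{mainsect}, taking the subspaces transverse to the loci $\hat\Sigma_s$.

\section{Proof and variants of Theorem \ref{mainthm}}\label{mainsect}

In this section $\phi$ is concise. For each $s$, let $T_s\subset W^*$ be the tangent space at a smooth point of a component of $\hat\Sigma_s$ of largest dimension, so $\dim T_s=k_s$.

\begin{lemma}\label{transverse}
If $W^*=B\oplus T_{d-e}$, then $A_{e-1}B=A_e$.
\end{lemma}

\begin{proof}
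Let $\psi\in A_e^*\subset S^eW$ annihilate $A_{e-1}B$. Then $\partial_\beta\psi=0$ for all $\beta\in B$, so $\psi$ is invariant under translation by $B$. It vanishes on $\hat\Sigma_{d-e}$, hence on $\hat\Sigma_{d-e}+B$. This set is dense in $W^*$, because the addition map has surjective differential at the chosen point. So $\psi=0$.
\end{proof}

Fix an expression
\begin{equation}\label{decomp}
\tilde\phi=\sum_{i=1}^r\eta_{1,i}\otimes\cdots\otimes\eta_{d,i},\qquad 0\neq\eta_{p,i}\in W .
\end{equation}
Define $\ev_p:W^*\to\BC^r$ by $\ev_p(\beta)=(\beta(\eta_{p,i}))_i$, and put
\[
C_e=\ev_1(W^*)\cdots\ev_e(W^*)\subset\BC^r .
\]
The map $u\mapsto\sum_iu_i\,\eta_{e+1,i}\otimes\cdots\otimes\eta_{d,i}$ sends $\ev_1(\beta_1)\cdots\ev_e(\beta_e)$ to the contraction of $\tilde\phi$ with $\beta_1,\dots,\beta_e$. These contractions span a copy of $A_e$. We thus obtain surjections $\pi_e:C_e\to A_e$ satisfying
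\begin{equation}\label{compat}
\pi_e(u\,\ev_e(\beta))=\pi_{e-1}(u)\,\beta\qquad(u\in C_{e-1},\ \beta\in W^*).
\end{equation}
Let $J_e=\ker\pi_e$, so that $\dim C_e=h_e+\dim J_e$.

\begin{proposition}\label{step}
For $2\leq e\leq d-1$ we have $\dim J_e\geq\dim J_{e-1}+k_{d-e}$.
\end{proposition}

\begin{proof}
Choose $I\subset\{1,\dots,r\}$ such that the projection $J_{e-1}\to\BC^I$ is an isomorphism. Let $D$ be the space of vectors in $C_{e-1}$ that vanish on $I$. It is a complement to $J_{e-1}$, so $\pi_{e-1}(D)=A_{e-1}$. Take a general $u\in D$. Its support $S$ is disjoint from $I$ and contains the support of every element of $D$.

The vectors $\eta_{e,i}$, $i\in S$, span $W$. Indeed, if $\gamma\in W^*$ annihilates them, then $D\,\ev_e(\gamma)=0$, so $A_{e-1}\gamma=0$ by \eqref{compat}. This says that all derivatives of $\partial_\gamma\phi$ of order $e-1$ vanish. Hence $\partial_\gamma\phi=0$ and $\gamma=0$.

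We may therefore choose $I'\subset S$ such that the $\eta_{e,i}$, $i\in I'$, restrict to a basis of $T_{d-e}^*$. Their annihilator $B$ is a complement to $T_{d-e}$. Consider the projection $C_e\to\BC^{I\cup I'}$. For general $\beta$, the space $J_{e-1}\ev_e(\beta)$ maps onto $\BC^I$. The space $u\,\ev_e(W^*)$ vanishes on $I$ and maps onto $\BC^{I'}$. So the projection is surjective. Its kernel contains $D\,\ev_e(B)$, which $\pi_e$ maps onto $A_{e-1}B=A_e$ by Lemma \ref{transverse}. Therefore
\[
\dim C_e\geq h_e+|I|+|I'|=h_e+\dim J_{e-1}+k_{d-e}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Summing Proposition \ref{step} over $e\leq t$, and recalling that $k_s=0$ for $s\geq d-1$, we get
\[
\dim C_t\geq h_t+\sum_{s\geq d-t}k_s .
\]
Let $C'=\ev_{t+1}(W^*)\cdots\ev_d(W^*)$. Reversing the order of the factors gives $\dim C'\geq h_t+\sum_{s\geq t}k_s$. By \eqref{decomp}, the standard bilinear form has rank $h_t$ on $C_t\times C'$. Now apply \eqref{sylv}.
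\end{proof}

When the multiple locus contains a linear space, direct substitution gives a second bound.

\begin{proposition}\label{linear}
If $\phi$ is concise and has multiplicity at least $m\geq1$ along $\BP\Lambda$, where $\Lambda\subset W^*$ is a subspace of dimension $k\geq1$, then $\Rt(\phi)\geq(m+1)k$.
\end{proposition}

\begin{proof}
Note that $m+1\leq d$. Given \eqref{decomp}, we construct disjoint sets of indices $I_1,\dots,I_{m+1}$ such that the $\eta_{p,i}$, $i\in I_p$, restrict to a basis of $\Lambda^*$. Their annihilator $B_p$ is then a complement to $\Lambda$.

Suppose $I_1,\dots,I_{p-1}$ have been chosen, and let $0\neq\gamma\in\Lambda$. The polynomial $\partial_\gamma\phi$ is nonzero and lies in the $m$-th power of the ideal of $\Lambda$. A nonzero polynomial vanishing on $\Lambda$ has a nonzero derivative along some vector of any given complement. As $p-1\leq m$, we can successively choose $\beta_j\in B_j$ with $\partial_{\beta_1}\cdots\partial_{\beta_{p-1}}\partial_\gamma\phi\neq0$. Contracting the first $p$ factors of \eqref{decomp} with $\beta_1,\dots,\beta_{p-1},\gamma$ shows that $\gamma(\eta_{p,i})\neq0$ for some $i\notin I_1\cup\cdots\cup I_{p-1}$. So the remaining $\eta_{p,i}$ restrict to a spanning set of $\Lambda^*$, and $I_p$ exists.
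\end{proof}

\begin{remark}
The argument also detects nonreduced structure. Suppose the derivatives of $\phi$ of order $s$, restricted to a smooth germ $(Y,\alpha)\subset W^*$, vanish at $\alpha$ to order greater than $e=d-s$. Then Lemma \ref{transverse} holds with $T_\alpha Y$ in place of $T_s$. Indeed, $Y\to W^*/B$ is a local isomorphism, and a polynomial of degree $e$ on $W^*/B$ vanishing to order greater than $e$ at a point is zero. So $\dim Y$ may replace $k_s$ in Theorem \ref{mainthm}.

For $\phi=x^{d-2}y^2+x^{d-1}z$ and $2\leq e\leq d-1$, these derivatives are spanned by $x^e$, $x^{e-1}y$ and $x^{e-2}(y^2+c_exz)$ with $c_e\neq0$. The germ of $y^2+c_exz=0$ at $(0,0,1)$ qualifies, and so $\Rt(\phi)\geq3+2(d-2)=2d-1$. This is the Waring rank, found in \cite{BGI}.
\end{remark}

\section{Connected sets of rank one matrices}\label{matrixsect}

Let $\omega_i=v_i\otimes\eta_i$, $i\in X$, be a nonempty finite family of nonzero elements of a tensor product $U\otimes W$. For $Y\subset X$, let $E_Y$, $F_Y$ and $M_Y$ be the spans of the $v_i$, the $\eta_i$ and the $\omega_i$ with $i\in Y$. A \emph{relation} is a vector $u\in\BC^X$ with $\sum u_i\omega_i=0$. The family is \emph{connected} if $M_Y\cap M_{X\setminus Y}\neq0$ for every nonempty proper subset $Y$. Every family can be partitioned into connected ones whose spans form a direct sum.

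\begin{lemma}\label{ear}
Let $E\subset U$ and $F\subset W$ be subspaces. Suppose $\omega=\sum_{i\in Y}u_i\omega_i$ is a nonzero element of $E\otimes F$, with all $u_i\neq0$. Put $a=\dim(E+E_Y)/E$ and $b=\dim(F+F_Y)/F$. Then $a+b\leq|Y|-1$. If equality holds, then $\omega=v\otimes\eta$ has rank one, and
\[
E\cap E_Y=\BC v,\qquad F\cap F_Y=\BC\eta,\qquad \dim E_Y+\dim F_Y=|Y|+1 .
\]
\end{lemma}

\begin{proof}
Give $\BC^Y$ the nondegenerate form $\sum u_ix_iy_i$, and put
\begin{equation}\label{codes}
\cE=\{(f(v_i))_i: f\in U^*\},\qquad \cF=\{(\beta(\eta_i))_i:\beta\in W^*\}.
\end{equation}
The form has rank $\rank\omega$ on $\cE\times\cF$. The $f\in E^\perp$ give an $a$-dimensional subspace of $\cE$ orthogonal to $\cF$. The $\beta\in F^\perp$ give a $b$-dimensional subspace of $\cF$ orthogonal to $\cE$. Hence
\[
1\leq\rank\omega\leq\dim\cE-a\leq|Y|-b-a .
\]
Here $\dim\cE-a=\dim(E\cap E_Y)$. The same holds with the two factors exchanged, and all the assertions follow.
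\end{proof}

The next lemma is a linear form of Kneser's addition theorem, due to Mirandola and Z\'emor \cite{MZ} and, in this formulation, to Lovitz and Petrov \cite{LP}. We recall a proof by ear decomposition, which is the method of \cite{LP}, because we shall use the construction.

\begin{lemma}\label{kneser}
If $X$ is connected, then $\dim M_X\geq\dim E_X+\dim F_X-1$.
\end{lemma}

\begin{proof}
Start with a single element $X_0$, for which equality holds. If $X_j\neq X$, choose a minimal $Y\subset X\setminus X_j$ with $M_Y\cap M_{X_j}\neq0$, and put $X_{j+1}=X_j\cup Y$. By minimality the $\omega_i$, $i\in Y$, are independent, and the intersection is spanned by one combination of them, with all coefficients nonzero. In passing from $X_j$ to $X_{j+1}$, the number $\dim M$ grows by $|Y|-1$. By Lemma \ref{ear}, $\dim E+\dim F$ grows by at most $|Y|-1$.
\end{proof}

We need one consequence of equality. For vectors in linearly general position, the appearance of rational normal curves (Reed--Solomon codes) in the equality case is the analogue of Vosper's theorem in \cite{MZ}. Our vectors are only pairwise independent.

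\begin{lemma}\label{leaf}
Let $X$ be connected, with $|X|\geq2$ and equality in Lemma \ref{kneser}. Assume that for all $i\neq j$ the vectors $v_i,v_j$ are independent, the vectors $\eta_i,\eta_j$ are independent, and the relations project onto $\BC^{\{i,j\}}$. Then there are $X'\subset X$ with $|X'|\geq2$, and $\eta_0\in F_{X'}$, such that:
\begin{enumerate}
\item $[\eta_0]$ and the $[\eta_i]$, $i\in X'$, are distinct points of a rational normal curve spanning $\BP F_{X'}$;
\item $\sum_{i\in X'}u_i\omega_i\in U\otimes\eta_0$ for every relation $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $Y\subset X$ \emph{pendant} if the following hold.
\begin{itemize}
\item $|Y|\geq2$, the $\omega_i$ with $i\in Y$ are independent, and $\dim E_Y+\dim F_Y=|Y|+1$.
\item Some combination $\omega_0=v_0\otimes\eta_0$ of them, with all coefficients nonzero, has rank one.
\item There are subspaces $E,F$ with $E\cap E_Y=\BC v_0$, $F\cap F_Y=\BC\eta_0$ and $M_X\subset M_Y+E\otimes F$.
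\end{itemize}
In the proof of Lemma \ref{kneser}, every step now gives equality in Lemma \ref{ear}. Some step has $|Y|\geq2$, since $\dim F_X\geq2$. The last such $Y$ is pendant, with $E=E_{X_j}$ and $F=F_{X_j}$, because later steps do not enlarge $M$.

Fix a pendant set $Y$ of least size and put $Y^+=Y\sqcup\{0\}$. After rescaling the $v_i$ we have $\sum_{i\in Y^+}\omega_i=0$, and up to scale this is the only relation on $Y^+$.

\smallskip
\emph{Step 1: a further rank one element of $M_Y$.}
Choose projections $E+E_Y\to E_Y$ and $F+F_Y\to F_Y$ that map $E$ to $\BC v_0$ and $F$ to $\BC\eta_0$. For $x\in X$ let $\bar\omega_x=\bar v_x\otimes\bar\eta_x$ be the image of $\omega_x$. Then $\bar\omega_x\in M_Y$ and $\omega_x-\bar\omega_x\in E\otimes F$. Put
\[
X'=\{x\in X:\bar\omega_x\notin\BC\omega_0\}\supset Y .
\]
For $x\in X'$, reducing $\omega_x-\bar\omega_x$ modulo $E$ or modulo $F$ shows that
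\begin{equation}\label{rigid}
\bar v_x\notin\BC v_0\ \Rightarrow\ [\eta_x]=[\bar\eta_x],\qquad\quad
\bar\eta_x\notin\BC\eta_0\ \Rightarrow\ [v_x]=[\bar v_x],
\end{equation}
and at least one of the two hypotheses holds. Projecting a relation $u$ gives
\begin{equation}\label{projrel}
\sum_{x\in X'}u_x\bar\omega_x\in\BC\omega_0 .
\end{equation}
If $X'=Y$, then every relation is constant on $Y$, contrary to assumption. So there is $x\in X'\setminus Y$. By \eqref{rigid} and pairwise independence, $\bar\omega_x$ is not proportional to any $\omega_i$ with $i\in Y^+$. Write $\bar\omega_x=\sum_{i\in Y^+}\tau_i\omega_i$.

\smallskip
\emph{Step 2: the $\tau_i$ are distinct.}
Otherwise, after subtracting a constant from all of them, $G=\{i\in Y^+:\tau_i=0\}$ has at least two elements. By Step 1, so does $H=Y^+\setminus G$. Lemma \ref{ear}, applied to $\bar\omega_x$ and the lines $\BC\bar v_x$, $\BC\bar\eta_x$, gives
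\[
\dim E_H+\dim F_H\leq|H|+1 .
\]
Applied to the nonzero element $\omega'=\sum_G\omega_i=-\sum_H\omega_i$ of $E_H\otimes F_H$, it gives
\[
|Y|+1-\dim E_H-\dim F_H\leq|G|-1 .
\]
Since $|G|+|H|=|Y|+1$, both are equalities. Hence $\omega'=v'\otimes\eta'$, with $E_G\cap E_H=\BC v'$, $F_G\cap F_H=\BC\eta'$ and $\dim E_G+\dim F_G=|G|+1$.

Let $Y_2$ be the one of $G,H$ that contains $0$, and $Y_1$ the other. As $E\cap E_Y=\BC v_0\subset E_{Y_2}$, we have $(E+E_{Y_2})\cap E_{Y_1}=\BC v'$, and likewise for $F$. So $Y_1$ is pendant, with the element $\omega'$ and the subspaces $E+E_{Y_2}$, $F+F_{Y_2}$. But $|Y_1|<|Y|$, a contradiction.

\smallskip
\emph{Step 3: the curve.}
Define $\cE,\cF\subset\BC^{Y^+}$ as in \eqref{codes}, and let their dimensions be $a+1$ and $b+1$. Then $a,b\geq1$ and $a+b+1=|Y|$. The two spaces are orthogonal complements for the standard form. Put $\tau=(\tau_i)$. The form has rank $\rank\bar\omega_x=1$ on $\cE\times\tau\cF$, so $\{y\in\cF:\tau y\in\cF\}$ is a hyperplane in $\cF$. Imposing $b$ linear conditions in turn, we find $y\neq0$ with $y,\tau y,\dots,\tau^by\in\cF$.

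If these vectors were dependent, they would span a $\tau$-stable subspace. By Step 2 it would contain a coordinate vector, and orthogonality to $\cE$ would force some $v_i$ to vanish. So they are a basis of $\cF$. The same argument applies to $\cE$. In suitable bases of $E_Y$ and $F_Y$ we therefore have
\[
[v_i]=[1:\tau_i:\cdots:\tau_i^a],\qquad[\eta_i]=[1:\tau_i:\cdots:\tau_i^b]\qquad(i\in Y^+).
\]
By dimension, $M_Y$ is the space of all $(a+1)\times(b+1)$ Hankel matrices. Its elements of rank one are the products $v\otimes\eta$ with $[v]$ and $[\eta]$ on these two rational normal curves at the same parameter in $\BP^1$.

Now let $x$ be any element of $X'$. The parameter of $\bar\omega_x$ is not $\tau_0$, so both hypotheses in \eqref{rigid} hold, and $\omega_x=\bar\omega_x$. This proves (1), and \eqref{projrel} proves (2).
\end{proof}

\section{Proof of Theorem \ref{spanthm}}\label{spansect}

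The following lemma will exclude the curve produced by Lemma \ref{leaf}.

\begin{lemma}\label{lower}
Let $b,N\geq1$, and let $\hat Z$ be an irreducible closed cone that spans the space $\BC[\tau]_{\leq b}$. Then the products $K^Ng$, with $K\in\hat Z$ and $\deg g<b$, span all polynomials of degree less than $b(N+1)$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a linear form on the polynomials of degree less than $b(N+1)$ that vanishes on these products. We show $\lambda=0$.

The monic elements of degree $b$ in $\hat Z$ form an irreducible variety which still spans $\BC[\tau]_{\leq b}$. Near a general point of it we can write $K=\prod_j(\tau-\rho_j)^{\mu_j}$, where the $\mu_j$ are fixed and the $\rho_j$ are holomorphic functions with distinct values. No $\rho_j$ is constant, as a spanning set has no common root. Restrict to a small holomorphic arc, with parameter $z$, on which every derivative $\rho_j'(z)$ is nonzero.

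For $0\leq a_j\leq N\mu_j$ put $Q_a=\prod_j(\tau-\rho_j(z))^{a_j}$. Call $a=(a_j)$ \emph{good} if, for every $z$, the form $\lambda$ vanishes on all multiples of $Q_a$ of degree less than $b(N+1)$. By hypothesis $(N\mu_j)$ is good. It suffices to show that if $a\neq0$ is good, then so is the tuple $a'$ obtained by lowering each positive entry by one.

Let $P=\prod_{a_j>0}(\tau-\rho_j)$, of degree $p\leq b$. Then
\[
Q_a=Q_{a'}P,\qquad \partial_zQ_a=Q_{a'}P_1,\qquad P_1=-\sum_{a_j>0}a_j\rho_j'\,\frac{P}{\tau-\rho_j}.
\]
The polynomial $P_1$ has degree less than $p$ and is nonzero at every root of $P$. Put $h=b(N+1)-\deg Q_a$, so $h\geq b\geq p$. Differentiating $\lambda(Q_ag)=0$ with respect to $z$, we find that $\lambda$ vanishes on $Q_{a'}(Pg+P_1g_1)$ whenever $\deg g,\deg g_1<h$. Every $f$ of degree less than $h+p$ has the form $Pg+P_1g_1$: choose $g_1$ of degree less than $p$ with $P_1g_1\equiv f \pmod P$, and then $g=(f-P_1g_1)/P$ has degree less than $h$. So $a'$ is good.
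\end{proof}

Let $\phi=\eta_1^d+\cdots+\eta_r^d$ be concise, with $r=R(\phi)$. The $\eta_i$ span $W$ and are pairwise independent. We use the notation of \S\ref{mainsect} with $\eta_{p,i}=\eta_i$, and write $\ev$ for $\ev_p$.

\begin{proposition}\label{spanstep}
For $2\leq e\leq d-1$ we have $\dim J_e\geq\dim J_{e-1}+l_{d-e+1}$.
\end{proposition}

\begin{proof}
Put $s=d-e\geq1$. If $\Sigma_{s+1}$ is empty, use Proposition \ref{step}. Otherwise let $Z\subset\Sigma_{s+1}$ be irreducible and $\Lambda=\langle Z\rangle$. By \eqref{nilp},
\begin{equation}\label{inJ}
\ev(\alpha)^{e-1}\in J_{e-1}\qquad\text{for all }\alpha\in\hat Z .
\end{equation}
Let $v_i\in U=J_{e-1}^*$ be the $i$-th coordinate function. Put $X=\{i:v_i\neq0\}$ and $\omega_i=v_i\otimes\eta_i$. The $\omega_i$ are the coordinates of the multiplication map $J_{e-1}\otimes W^*\to\BC^r$, whose image lies in $J_e$ by \eqref{compat}. So $\dim J_e\geq\dim M_X$.

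Partition $X$ into connected sets $X_j$ with $M_X=\bigoplus M_{X_j}$, and let $\Lambda_j$ be the image of $\Lambda$ in $F_{X_j}^*$. The $v_i$ span $U$, so $\sum_j\dim E_{X_j}\geq\dim J_{e-1}$. By \eqref{inJ}, the $\eta_i$ with $i\notin X$ vanish on $\Lambda$, so $\sum_j\dim\Lambda_j\geq\dim\Lambda$. It remains to prove, for each $j$, that
\[
\dim M_{X_j}\geq\dim E_{X_j}+\dim\Lambda_j .
\]
Suppose this fails. By Lemma \ref{kneser}, we then have $\Lambda_j=F_{X_j}^*$, and $X_j$ gives equality in that lemma. We check the other hypotheses of Lemma \ref{leaf}.

Every $y\in J_{e-1}$ satisfies $\sum_iy_i\eta_i^{s+1}=0$. Hence, for each $g\in S^sW^*$, the vector $(g(\eta_i))_i$ is a relation on $X$, and so also on $X_j$. For general $g$ no entry is zero, so $|X_j|\geq2$. As $s\geq1$, these relations take arbitrary values on any two indices. Finally, suppose $v_i=cv_{i'}$ for distinct $i,i'\in X_j$. By \eqref{inJ}, the polynomial $\eta_i^{e-1}-c\,\eta_{i'}^{e-1}$ vanishes on $Z$. As $Z$ is irreducible, so does one of its linear factors. That factor is a nonzero element of $F_{X_j}$, which contradicts $\Lambda_j=F_{X_j}^*$.

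Let $X'\subset X_j$ and $\eta_0$ be given by Lemma \ref{leaf}. For $\alpha\in\hat Z$, apply part (2) to the relation $(\alpha(\eta_i)^s)_i$ and evaluate the first factor on \eqref{inJ}. This gives
\begin{equation}\label{gradient}
\sum_{i\in X'}\alpha(\eta_i)^{d-1}\eta_i\in\BC\eta_0 .
\end{equation}
By part (1), we may identify $F_{X'}^*$ with $\BC[\tau]_{\leq b}$ so that $\eta_0^\perp=\BC[\tau]_{<b}$ and each $\eta_i$, $i\in X'$, is a functional $K\mapsto c_iK(\tau_i)$. The closure of the image of $\hat Z$ is an irreducible cone spanning this space. Put $\lambda(f)=\sum_{i\in X'}c_i^df(\tau_i)$. Then \eqref{gradient} says that $\lambda(K^{d-1}g)=0$ for $K$ in this cone and $g\in\eta_0^\perp$. By Lemma \ref{lower}, the same holds for all $K\in F_{X'}^*$.

In other words, the derivative of $\sum_{i\in X'}\eta_i^d$ along every $g\in\eta_0^\perp$ is zero. This sum of at least two terms is therefore a multiple of $\eta_0^d$, which contradicts $r=R(\phi)$.
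\end{proof}

\begin{proof}[Proof of Theorem \ref{spanthm}]
By Propositions \ref{step} and \ref{spanstep},
\[
\dim C_t\geq h_t+\sum_{s\geq d-t}\max(k_s,l_{s+1}),
\]
and the same holds with $t$ and $d-t$ exchanged. Apply \eqref{sylv} to $C_t\times C_{d-t}$.
\end{proof}

\section{Polynomials with a repeated factor}\label{factorsect}

\begin{proof}[Proof of Corollary \ref{factorcor}]
Examples of equality are given in Proposition \ref{glued}. For the inequality we may assume that $n\geq2$ and that $q$ is irreducible. Write $\phi=q^mg$. We have $k_s=n-1$ for $s<m$, so \eqref{tone} gives the result as soon as
\begin{equation}\label{enough}
k_m+k_{m+1}\geq n-2 .
\end{equation}
If $g$ is not constant, then $\Sigma_m\supset\{q=g=0\}$ and \eqref{enough} holds.

So let $\phi=q^m$. Then $m\geq2$ and $q$ is concise and irreducible, whence $n\geq3$. Let $Y\subset\BP W$ be the dual variety of $\{q=0\}$, the closure of its image under the gradient $dq$. It is irreducible. It lies in no hyperplane, since $q$ does not divide any $\partial_\gamma q$ with $\gamma\neq0$. For $f\in S^mW^*$ we have
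\[
f(\partial)\,q^m\equiv m!\,f(dq)\pmod q .
\]
Hence $\phi^\perp_m\subset I(Y)_m$, and $\Rt(\phi)\geq h_m\geq\HF_Y(m)$, where $\HF_Y$ is the Hilbert function.

\emph{Case 1: $\dim Y\geq2$.} A general hyperplane section $Y'$ is irreducible and spans $\BP^{n-2}$. In its coordinate ring, a domain, nonzero finite-dimensional subspaces satisfy $\dim VV'\geq\dim V+\dim V'-1$ by Hopf's lemma. So $\HF_{Y'}(j)\geq j(n-2)+1$, and
\[
\HF_Y(m)\geq\sum_{j=0}^m\HF_{Y'}(j)\geq\binom{m+1}2(n-2)+m+1\geq(m+1)(n-1).
\]

\emph{Case 2: $\dim Y=1$ and $n\geq4$.} The gradient maps the affine hypersurface $\{q=0\}$ to the surface $\hat Y$. The fiber over $0$ is nonempty, so it has dimension at least $n-3$. Along this fiber $\phi$ has multiplicity at least $2m\geq m+2$. Thus $k_m+k_{m+1}\geq2(n-3)$, which gives \eqref{enough}.

\emph{Case 3: $n=3$.} We need $h_m\geq2m+2$. If the plane curve $Y$ has degree at least three, then $\HF_Y(m)\geq3m\geq2m+2$. Otherwise $Y$ is a conic, and by biduality we may take $q=x^2+y^2+z^2$. The equation of $Y$ acts as the Laplacian, which does not annihilate $q^m$. So the inclusion $\phi^\perp_m\subset I(Y)_m$ is strict, and $h_m>\HF_Y(m)=2m+1$.
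\end{proof}

\section{Sums of binary forms}\label{binarysect}

For $1\leq m\leq d-1$, consider the finite difference
\begin{align*}
f_m(x,y)&=\sum_{j=0}^m(-1)^{m-j}\binom mj(x+jy)^d\\
&=\frac{d!}{(d-m)!}\,x^{d-m}y^m+(\text{terms of higher degree in }y).
\end{align*}
It has rank at most $m+1$ and a root of multiplicity exactly $m$. In particular it is concise.

\begin{proof}[Proof of Theorem \ref{sharpthm}]
For $1\leq j\leq k_1$ put $m_j=1+\#\{s:k_s\geq j\}$, so that $\#\{j:m_j>s\}=k_s$ for $s\geq1$. Let
\[
\phi=\sum_{j=1}^{k_1}f_{m_j}(x_j,y_j)+\sum_{i=1}^{n-2k_1}z_i^d .
\]
This polynomial is concise, and it is a sum of $r=n+\sum_sk_s$ powers. For $s\geq1$, the cone $\hat\Sigma_s$ contains the span of the $x_j$-axes with $m_j>s$. So \eqref{tone} forces $\dim\hat\Sigma_s=k_s$ for all $s\geq 1$, and $R(\phi)=\Rt(\phi)=r$.

Write $a_+=\max(a,0)$. For the defining expression of $f_m$ we have $\dim C_t=\min(t+1,m+1)$, so \eqref{sylv} gives
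\[
h_t(f_m)\geq m+1-(m-t)_+-(m-d+t)_+ .
\]
For $1\leq t\leq d-1$, the number $h_t$ is additive on sums in disjoint variables, and $\sum_j(m_j-t)_+=\sum_{s\geq t}k_s$. Hence the bound of Theorem \ref{mainthm} is at least $r$ for every $t$.
\end{proof}

To use fewer variables we let the $y_j$ become dependent.

\begin{proposition}\label{glued}
Let $1\leq m\leq d-1$, and let $\ell_1,\dots,\ell_k$ be nonzero linear forms spanning $\langle y_1,\dots,y_c\rangle$. If $m=d-1$, assume that the $\ell_j^{d-1}$ are independent. Then
\[
\phi=\sum_{j=1}^kf_m(x_j,\ell_j)
\]
is concise in $k+c$ variables, has multiplicity at least $m$ along $\{y=0\}$, and satisfies $R(\phi)=\Rt(\phi)=(m+1)k$. For $c=1$ it is divisible by $y_1^m$.
\end{proposition}

\begin{proof}
Suppose $\sum a_j\partial_{x_j}+\partial_\beta$ annihilates $\phi$, where $\beta$ is a direction in the $y$ variables. The terms of degree $m-1$ in $y$ give $\sum\beta(\ell_j)x_j^{d-m}\ell_j^{m-1}=0$, so $\beta=0$. The terms of degree $m$ then give $\sum a_jx_j^{d-m-1}\ell_j^m=0$, so all $a_j=0$. Thus $\phi$ is concise. The multiplicity and the upper bound for rank are clear, and the lower bound is Proposition \ref{linear}.
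\end{proof}

\begin{proof}[Proof of Theorem \ref{exactthm}]
Let $\phi$ be concise and let $Z\subset\Sigma_{m-1}$ be irreducible of dimension $k-1$. If $k=n-1$, then $\phi$ is divisible by the $m$-th power of the equation of $Z$. If also $m=d-1$, this equation and the remaining factor are linear, so $n=2$. This accounts for the excluded case.

\emph{Lower bounds.} By \eqref{tone} we always have $R(\phi)\geq n+(m-1)k$. If $Z$ is a linear space, then $R(\phi)\geq(m+1)k$ by Proposition \ref{linear}. If it is not, then $l_{s+1}\geq k+1$ for $s\leq m-2$, and Theorem \ref{spanthm} with $t=1$ gives
\[
R(\phi)\geq n+(m-2)(k+1)+k=n+(m-1)k+m-2 .
\]
So $R(\phi)$ is at least the smaller of the last two numbers, and the smaller is $(m+1)k$ exactly when $2k\leq n+m-2$. For $k=n-1$ use Corollary \ref{factorcor}.

\emph{Upper bounds.} For the first row of the table, apply Theorem \ref{sharpthm} with $k_1=\cdots=k_{m-1}=k$ and the other $k_s$ zero.

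For the second row, apply Proposition \ref{glued} with $c=n-k\leq k$ and general $\ell_j$. Its hypothesis for $m=d-1$ is satisfied: either $k=1$, or $c\geq2$ and
\[
k\leq c+d-3<\binom{c+d-2}{d-1}=\dim S^{d-1}\BC^c .
\]

For the third row take
\[
\phi=\sum_{j=1}^{k+1}f_{m-1}(x_j,y)+\sum_{i=1}^{n-k-2}z_i^d .
\]
It is concise by Proposition \ref{glued}, and it is a sum of $m(k+1)+n-k-2=n+(m-1)k+m-2$ powers. The first sum equals $y^{m-1}g$, where $g|_{y=0}$ is a nonzero multiple of $\sum_jx_j^{d-m+1}$. So $\phi$ has multiplicity at least $m$ along $\{y=g=0,\ z=0\}$, which has dimension $k-1$.
\end{proof}

\begin{remark}\label{comparerem}
Fix $d\geq4$. Let $\ell_1^{d-1},\dots,\ell_k^{d-1}$ be a basis of $S^{d-1}\BC^c$, and let $\phi=\sum_jx_j\ell_j^{d-1}$. This is concise in $n=k+c$ variables, and $h_t=O(c^{d-2})=o(k)$ for $2\leq t\leq d-2$ as $c\to\infty$. Hence $\dim A=(2+o(1))k$, and the right side of \eqref{ltbound} is at most $(2+o(1))k$ for every $t$. On the other hand $k_s\geq k$ for $s\leq d-2$, so the right side of \eqref{tone} exceeds $(d-1)k$. The true rank is $dk$, by Proposition \ref{linear} and $R(xy^{d-1})=d$.
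\end{remark}

\end{document}
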